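# The boundary term in the honeycomb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enclosing and separating $N$ unit areas in the plane takes length at least $\sqrt[4]{12}\,N+\frac13\pi^{3/2}\sqrt N-3$. The coefficient of $\sqrt N$ is more than twice the best one previously known. It is the value that Heppes and Morgan conjectured to be asymptotically exact, and we disprove their conjecture by showing that it can be increased for large $N$. On a flat cylinder we find the boundary term exactly.

## 1. Introduction

The belief that hexagons make the most economical comb goes back to Varro and Pappus. L. Fejes Tóth justified it for convex cells [FT43], and Hales for arbitrary ones [H]. A real comb, however, has a rim, and the walls along the rim serve only one cell each. Write the least perimeter of a planar cluster of $N$ unit areas as
$$\sqrt[4]{12}\,N+k(N)\sqrt N .$$
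The first term is the cost of $N$ cells of the infinite honeycomb. The second is the cost of the rim. Hales's theorem says that $k(N)>0$.

Heppes and Morgan kept the terms that Hales discards, and obtained $k(N)>0.84$. They also built clusters in the shape of a large hexagon, which give $\limsup k(N)\le1.949\ldots$ [HM, Theorem 2.1]. These are still the bounds quoted by Caroccia, DeMason and Maggi in their study of clusters of low perimeter [CDM].

Two shapes have been proposed for large minimizers. Cox and Graner's computations suggested a hexagon [CG]. Heppes and Morgan expected that a very large cluster could become round at negligible internal cost. In our units, their conjecture [HM, Remarks 2.2] is that $k(N)$ tends to
$$K_0=\pi^{3/2}/3=1.856\ldots$$
Later computations by Cox, Morgan and Graner favored an intermediate, roughly twelve-sided shape [CMG].

We prove that $k(N)\ge K_0-3/\sqrt N$ for every $N$, and that
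$$K_0<\liminf k(N)\le\limsup k(N)<1.937 .$$
Thus neither the round value nor the hexagonal value is correct. The lower bounds hold in the generality of [H, Theorem 1-B]: regions may be disconnected, may have unequal areas, and may leave gaps. We do not prove that $k(N)$ converges, and its exact asymptotics remain open. On a wide cylinder, where the rim need not turn, our bound is attained.

The proof does not use Hales's hexagonal isoperimetric inequality, but it follows his plan of summing an inequality for single cells whose penalty terms cancel. The penalty on the number of sides comes from Fejes Tóth. The truncated penalty on bulging edges, the deletion of edges, and the use of reflection and of Dido's inequality come from [H]. We add a penalty on the turning of the rim, which makes the inequality sharp for the border cell of [HM] as well as for the hexagon. A discrete form of Cauchy's theorem then shows that a nearly perfect honeycomb cannot have this best border all the way around a circle.

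## 2. Statement of the Theorems

A *cluster* is a finite or countable family of disjoint bounded sets $R_i$ of finite perimeter. Its perimeter $P$ is the length of the union $\Gamma$ of their reduced boundaries.

**Theorem 1-A (Honeycomb inequality with boundary term).** *For a planar cluster, set $A=\sum_i\min(1,\operatorname{area}R_i)$. Then*
$$P\ge\sqrt[4]{12}\,A+K_0\sqrt A-3 .$$

**Theorem 1-B (Large clusters).** *There are constants $\varepsilon>0$ and $C_0$ such that every planar cluster satisfies*
$$P\ge\sqrt[4]{12}\,A+(K_0+\varepsilon)\sqrt A-C_0 .$$
*On the other hand, $\limsup k(N)<1.937$.*

The upper bound is proved in Appendix 2. For the lower bounds it is enough to treat finite clusters, since discarding regions does not increase $P$.

From now on we rescale so that the hexagons have width $1$, side $1/\sqrt3$, and area $A_0=\sqrt3/2$. Set
$$\alpha(R)=\min(A_0,\operatorname{area}R),\qquad M=\sum_i\alpha(R_i),\qquad \sigma=\pi/6 .$$
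Then $K_0=2\sigma\sqrt\pi$. Since $2\sqrt{A_0}=\sqrt[4]{12}$ and $2.7<3\sqrt{A_0}$, Theorem 1-A follows from
$$P\ge2M+K_0\sqrt M-2.7. \tag{1}$$

Let $\Gamma$ be a finite connected graph of circular arcs (possibly straight) that meet in threes at $120^\circ$. It lies in the plane or winds around a flat cylinder. Its bounded faces are its *cells*. An edge is *exterior* if it borders an unbounded face, and *inner* otherwise. A *border cell* is a cell with an exterior edge; the other cells are *interior*. Call $\Gamma$ *admissible* if the following hold.

* **(A1)** Cells are Jordan domains. Each edge separates two different faces, at least one of which is a cell.
* **(A2)** Each edge of a cell $C$ has curvature at most $2.2$ in absolute value, and length at most $2.2\,\alpha(C)$.
* **(A3)** Each border cell has exactly one exterior edge and at least two inner edges.

Let $M(\Gamma)=\sum_C\alpha(C)$, summed over the cells. Let $\Lambda$ be the total length of the chords of the exterior edges.

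**Theorem 2 (Admissible graphs).**

*(a) The length of an admissible graph satisfies $P\ge2M(\Gamma)+\sigma\Lambda$.*

*(b) There is $\varepsilon>0$ such that every admissible planar graph with $M(\Gamma)$ sufficiently large satisfies $P\ge2M(\Gamma)+(K_0+\varepsilon)\sqrt{M(\Gamma)}$.*

**Remark 2.1.** By (A2), an edge has length $\ell<1.91$ and turns through an angle $2\theta$ with $0\le\theta<2.1$. The area between the edge and its chord, divided by the length of the chord, is
$$\frac\ell4\Big(\frac1{\sin\theta}-\frac{\cos\theta}\theta\Big).$$
This increases with $\ell$ and $\theta$, and is less than $0.7$. So in the plane the polygon of exterior chords has signed area at least $M(\Gamma)-0.7\Lambda$. The isoperimetric inequality gives
$$\Lambda\ge2\sqrt{\pi M(\Gamma)}-1.4\pi. \tag{2}$$

**Remark 2.2.** We use the following existence and regularity theorem ([M94]; see also [Mg, Part IV]). For finitely many prescribed areas, in the plane or on a flat torus, there is a cluster of least perimeter. Its boundary consists of finitely many circular arcs meeting in threes at $120^\circ$. There are pressures $p_i$, with $p_0=0$ for the complement $R_0$ of the cluster, such that an arc between $R_i$ and $R_j$ has curvature $p_i-p_j$. The first variation of perimeter is $dP=\sum p_i\,d(\operatorname{area}R_i)$.

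Fix $N$ and $K\in[K_0,1.86]$. Set $f(M)=2M+K\sqrt M$. Then
$$G=P-f(M)$$
has a minimizer among planar clusters of $N$ possibly empty regions of arbitrary areas. Indeed, $M\le NA_0$, and the least perimeter tends to infinity with the areas. It is also lower semicontinuous in the areas, because a small change of areas can be undone by a slight contraction and the addition of small disks.

**Lemma 2.3.** *The boundary of a minimizer of $G$ with $M\ge23$ is admissible.*

*Proof.* We have $f'\le2.2$ on $[M-A_0,\infty)$. Take a variation that changes, to first order, only the area of $R_i$. Increasing this area does not lower $f(M)$, and decreasing it lowers $f(M)$ at rate at most $2.2$. Hence $0\le p_i\le2.2$, which bounds the curvatures. Next, give a cell $C$ to the region (possibly $R_0$) on the other side of one of its edges. This deletes the edge and lowers $f(M)$ by at most $2.2\,\alpha(C)$. This proves (A2).

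The rest is a known sliding argument (compare [PT, Section 2]). A continuous deformation that preserves the perimeter and the areas cannot bring two different points of $\Gamma$ together. At the first such moment we would have either a shorter cluster or a minimizer with at least four arcs at a point. Translating a component of $\Gamma$, with everything it encloses, therefore shows that $\Gamma$ is connected. It is not a single circle, because $M>A_0$. The three faces at a vertex belong to different regions, and (A1) follows.

To a crossing of an edge in the direction of its unit normal $\nu$, from pressure $p$ to pressure $p'$, attach the polynomial
$$x\mapsto\tfrac12(p-p')|x-x_0|^2+\nu(x_0)\cdot(x-x_0)$$
(compare [Mo]). It does not depend on the point $x_0$ of the edge, and it determines the oriented circle or line containing the edge. The three polynomials around a vertex sum to zero. Hence so do the polynomials along any contractible loop transverse to $\Gamma$.

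Suppose that a cell $C$ has two exterior edges $e,e'$. Take a simple loop through $C$ and the exterior that crosses only $e$ and $e'$, once each. It shows that $e$ and $e'$ lie on the same oriented circle or line. Slide the part of $\Gamma$ inside the loop rigidly along this circle or line, so that $e$ shrinks and $e'$ grows by the same amount. The perimeter is unchanged, and so are the areas (for $C$, by Green's formula). Two points collide no later than when $e$ vanishes, a contradiction.

Finally, suppose that a border cell has only one inner edge. The cell across that edge has exterior edges at both its ends, and these must coincide. The outer boundary then consists of two edges and has length less than $4$. This contradicts $M\ge23$. ∎

**Lemma 2.4.** *Theorem 2 implies inequality (1) and the lower bound in Theorem 1-B.*

*Proof.* Take a minimizer of $G$. If $M\le23$, apply the isoperimetric inequality to each region and to their union, as in [H, Remark 2.1]. This gives $P\ge\sqrt{\pi/A_0}\,M+\sqrt{\pi M}$, so
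$$G\ge-0.096M-0.088\sqrt M>-2.7 .$$

If $M\ge23$, then $\Gamma$ is admissible, and $M(\Gamma)\ge M$. For $K=K_0$, Theorem 2(a) and (2) give $G\ge-1.4\pi\sigma>-2.7$. For $K=K_0+\varepsilon$, with $\varepsilon$ small, Theorem 2(b) gives $G\ge0$ unless $M$ is less than an absolute constant. So $G$ has a lower bound independent of $N$. ∎

## 3. Honeycombs on a cylinder

The border cell of Heppes and Morgan is
$$B=\Big\{(x,y):\ |x|\le\tfrac12,\quad y\ge\frac{|x|-1}{\sqrt3},\quad x^2+(y+\sigma)^2\le1\Big\}.$$
It has area $A_0$ and angles of $120^\circ$. Its top is an arc of length $\pi/3$ on a chord of length $1$, and its four straight sides have total length $2\sqrt3-\pi/3$. A row of copies of $B$ fits on top of a row of hexagons. If shared edges count half, each hexagon contributes $2A_0$ to the perimeter, and each copy of $B$ contributes $2A_0+\sigma$.

**Theorem 3 (Honeycombs on a cylinder).** *There is a constant $w_0$ with the following property. If $w\ge w_0$ and $N\ge N_0(w)$, then every cluster of $N$ regions of area $A_0$ on the flat cylinder of circumference $w$ satisfies*
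$$P\ge2A_0N+2\sigma w .$$
*If $w$ is an integer dividing $N$, equality is attained by a band of hexagons with a row of copies of $B$ on each side.*

So the constant $\sigma$ in Theorem 2(a) is optimal. It also follows that a half-plane of hexagons bordered by copies of $B$ is minimizing under compactly supported changes that preserve areas, since any such change can be made in a large band. This confirms one of the predictions of [HM, Conjecture 3.1].

**Lemma 3.1.** *Theorem 2 implies Theorem 3.*

*Proof.* Take the axis of the cylinder to be vertical, and minimize $P-2.2M$ over clusters of $N$ regions. A minimizer exists as in Remark 2.2, with two changes. For prescribed areas, we minimize on a very long torus and cut it along a horizontal circle in $R_0$. The areas may be kept below $A_0+wP$ by thinning the horizontal bands that miss $\Gamma$.

Suppose that the theorem fails for $N$. The minimizer then has $P-2.2M<2\sigma w-0.2A_0N$. Since $M\le A_0N$, we get
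$$P-2M<2\sigma w, \tag{3}$$
and $M$ is as large as we wish if $N$ is large in terms of $w$.

The proof of Lemma 2.3 gives (A2). By sliding, either $\Gamma$ is connected and lifts to the plane, or all its components wind around the cylinder. In the first case (1) contradicts (3). In the second, let the components be $\Gamma_1,\dots,\Gamma_q$, with lengths $P_i\ge w$, and put $M_i=M(\Gamma_i)$. They are separated by $q-1$ annular faces, so $M\le\sum M_i+(q-1)A_0$. Thus
$$P-2M\ge2A_0+\sum_i(P_i-2M_i-2A_0). \tag{4}$$

Call $\Gamma_i$ *pinched* if one of its edges or cells borders both adjacent annuli. After at most one cell is discarded, its cells lift to the plane. For a suitable $w_0\ge4$ we then have
$$P_i-2M_i-2A_0\ge\sqrt{M_i+A_0}.$$
This follows from (1) when $M_i$ exceeds an absolute constant, and from $P_i\ge w_0$ otherwise.

If $\Gamma_i$ is not pinched, the proof of Lemma 2.3 shows that it is admissible. Here two exterior edges of a cell would border the same annulus, and the loop through them can be closed in that annulus so as to be contractible. A boundary of length less than $4$ is excluded by $w\ge4$. Each of the two polygons of exterior chords has length at least $w$. Theorem 2(a) gives $P_i-2M_i\ge2\sigma w$.

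All the terms of the sum in (4) are therefore nonnegative. If some $\Gamma_i$ is not pinched, then $P-2M\ge2\sigma w$. If all are pinched, then $P-2M\ge\sqrt M$. Both conclusions contradict (3). ∎

## 4. An isoperimetric inequality for interior and border cells

Let $C$ be a cell of an admissible graph, lifted to the plane if necessary. Let $n$ be its number of edges, and write $\alpha=\alpha(C)$. Number the inner edges $e_1,\dots,e_m$ counterclockwise. For a border cell, the numbering starts just after the exterior edge $e_0$.

The edge $e_j$ has length $\ell_j$ and a chord of length $c_j$. It turns through the angle $2\theta_j$, and it bounds the signed area $x_j$ with its chord. Both $\theta_j$ and $x_j$ are positive when $e_j$ bulges out of $C$. Summing over all $n$ edges, we have
$$\sum2\theta_j=(6-n)\pi/3. \tag{5}$$

Define the constants
$$a=\frac\pi{18}-\frac{\sqrt3}{12}=0.030195\ldots,\qquad \mu=\frac12\Big(\frac{\sqrt3}2-\sigma\Big)^2-\frac1{24}=0.016961\ldots$$
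For an interior cell, set
$$E=\tfrac12\sum_{j=1}^m c_j,\qquad t=a(6-n).$$
For a border cell, set
$$E=\tfrac12\sum_{j=1}^m c_j+\ell_0-\sigma c_0,\qquad t=a(5-n)+\mu\omega,\qquad \omega=2\theta_0-\frac\pi3+\theta_1+\theta_m .$$
In both cases, with $x^\pm=\max(\pm x,0)$, set
$$b=\tfrac12\sum_{j=1}^m(\ell_j-c_j),\qquad X=\sum_{j=1}^m x_j,\qquad T_\pm=\sum_{j=1}^m\min(x_j^\pm,\pi/8).$$

**Theorem 4 (Isoperimetric inequality for cells).** *Every cell of an admissible graph satisfies*
$$\Delta(C):=E+b+T_+-T_--t-2\alpha\ \ge\ 0 .$$
*Equality holds only for an interior regular hexagon of area $A_0$ and for a border cell congruent to $B$.*

The proof occupies Sections 5–8.

**Lemma 4.1.** *Theorem 4 implies Theorem 2(a).*

*Proof.* Sum over the cells. The terms $E+b$ add up to $P-\sigma\Lambda$. An inner edge has opposite values of $x_j$, and of $\theta_j$, in its two cells. So the terms $T_+-T_-$ cancel. The terms $\theta_1+\theta_m$ also cancel, because the inner edge at a vertex of the outer boundary is the first edge of one border cell and the last edge of another. By (5),
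$$\sum_C t=\Big(\frac{3a}\pi+\mu\Big)\sum_{\text{border cells}}\Big(2\theta_0-\frac\pi3\Big).$$
The last sum is the total turning of the outer boundary. It is $2\pi$ in the plane and $0$ on the cylinder. Hence
$$P\ge2M(\Gamma)+\sigma\Lambda+\sum_C\Delta(C). \tag{6}$$
∎

Theorem 2(b) is deduced from (6) in Appendix 1.

## 5. Preliminaries for the Proof

We first bound the penalty $t$:
$$t\le\tfrac18,\qquad t\le\tfrac18-a(n-5). \tag{7}$$
For an interior cell this is clear, since $n\ge2$. For a border cell, $|\theta_j|<2.1$ gives $\mu\omega<\mu(8.4-\pi/3)<1/8$. This proves the second bound, and the first when $n\ge5$. By (5), $\omega=\theta_0-\theta_2$ if $n=4$, and $\omega=\theta_0+\pi/6$ if $n=3$. In both cases $t<0.11$.

The chords of a border cell need not form a convex polygon, so we modify $t$. From the $j$th chord to the next, the direction turns by $\phi_j=\pi/3+\theta_j+\theta_{j+1}$. By (5), $\omega=\pi-\sum_{j=1}^{m-1}\phi_j$. Put
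$$\rho=\sum_{j=1}^{m-1}|\phi_j|,\qquad \tau=\max\big(-\tfrac18,\ a(5-n)+\mu(\pi-\rho)\big).$$
For an interior cell, put $\tau=\max(-\frac18,t)$.

**Lemma 5.1.** *We have $|\tau|\le1/8$ and $t\le\tau+0.51\,b$.*

*Proof.* Only border cells need discussion. The first claim follows from $2a+\mu\pi<1/8$. For the second,
$$t-\tau\le2\mu\sum_{j=1}^{m-1}\phi_j^-\le4\mu\sum_{j=1}^m(|\theta_j|-\pi/6)^+ .$$
The curvature bound gives $\frac12(\ell_j-c_j)\ge(|\theta_j|-\sin|\theta_j|)/2.2$. The function $\theta-\sin\theta$ is convex on $[0,\pi]$, and its tangent at $\pi/4$ shows that it is at least $0.2928\,(\theta-\pi/6)^+$. Finally, $4\mu\cdot2.2/0.2928<0.51$. ∎

Our main tool is Wulff's inequality [Mg, Chapter 20]. Let $W$ be a convex body with the origin in its interior and with support function $h_W$. A closed piecewise smooth curve with right-hand unit normal $\nu$ and signed area at least $V\ge0$ satisfies
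$$\int h_W(\nu)\,ds\ge2\sqrt{V\operatorname{area}W}. \tag{8}$$
For a convex curve, equality forces the enclosed set to be homothetic to $W$. For a curve that is not simple, (8) follows by applying the inequality to the sets where the winding number is at least $1,2,\dots$, and adding.

## 6. Lower bounds on $E$

For an interior cell, let $D$ be the unit disk centered at the origin. For a border cell, let $D$ be the unit disk centered at $-\sigma\nu_0$, where $\nu_j$ denotes the right-hand unit normal of the $j$th chord. In the second case,
$$\int_{e_0}h_D(\nu)\,ds=\ell_0-\sigma c_0 .$$
We apply (8) to two bodies:
$$W_0=\{z\in D:|z|\le\tfrac12\},\qquad W=\{z\in D: z\cdot\nu_j\le\tfrac12\ \text{ for }j=1,\dots,m\}.$$
The second is a variant of Lhuilier's circumscribed polygon.

On the circle $|z|^2=y$, each half-plane removes an arc of half-angle $\gamma(y)$. For a border cell, $D$ removes an arc of half-angle $\beta(y)$. Here
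$$\cos\gamma=\frac1{2\sqrt y},\qquad\cos\beta=\frac{1-\sigma^2-y}{2\sigma\sqrt y},$$
and an angle is $0$ when the right side exceeds $1$. Areas are obtained by integrating half-angles with respect to $y$. In particular $\int_0^{1/3}\gamma\,dy=a$, the area of one cap between the hexagon and its circumscribed circle. Since $\beta(1/4)<0.44$,
$$\operatorname{area}W\ge\operatorname{area}W_0\ge\frac\pi4-0.44\Big(\frac14-(1-\sigma)^2\Big)>0.775 .$$

### Lower bound by reflection

Reflect each inner edge with $x_j<0$ in its chord. The signed area becomes at least $\alpha+2T_-$. By (8) for $W_0$,
$$E+b\ge2\sqrt{0.775(\alpha+2T_-)}. \tag{9}$$

### Lower bound by Dido's inequality

We have $\ell_j\ge\sqrt{2\pi|x_j|}\ge4\min(|x_j|,\pi/8)$. Hence
$$E+b\ge2T_-. \tag{10}$$

### Lower bound by stretching

Stretch each inner edge at right angles to its chord by a real factor $s$ with $|s|\ge1$. Its new length is at most $c_j+s^2(\ell_j-c_j)$. To see this, let $(u,v)$ be the components of the velocity along and across the chord, and integrate
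$$\sqrt{u^2+s^2v^2}-u\le s^2\big(\sqrt{u^2+v^2}-u\big).$$
This inequality holds because its left side is concave in $s^2$ and nonnegative at $s=0$.

The stretched curve has signed area at least $\alpha-X+sX$. Suppose that $|X|\le0.49$. Taking $s=0.49/X$ in (8) for $W_0$, we obtain
$$X^2E+0.49^2\,b\ge2X^2\sqrt{0.775(\alpha-X+0.49)}. \tag{11}$$
This is also true when $X=0$.

### Lower bound by straightening

**Proposition 6.1.** *If $n\le12$, then $\operatorname{area}W\ge S:=A_0+\tau+2\tau^2$.*

Replace the inner edges by their chords and apply (8) to $W$. For $n\le12$ and $X\le\alpha$, the proposition gives
$$E\ge2\sqrt{S(\alpha-X)}. \tag{12}$$

*Proof.* We subtract caps from a disk, in the manner of Fejes Tóth [FT64]. If $\tau=-1/8$, then $S<0.775$ and we are done. So assume $\tau>-1/8$. Put
$$y_1=\tfrac13+2\mu,\qquad h=18a\tau/\pi,\qquad h_1=h+6\mu\tau .$$
Then $|h|\le0.174|\tau|$ and $|h_1|\le0.275|\tau|$. Also,
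$$0.31<\tfrac13+h<y_1+h_1,\qquad 0.33<y_1+h_1<0.41 .$$
The derivatives
$$\gamma'=\frac1{2y\sqrt{4y-1}},\qquad\beta'=\frac{1-\sigma^2+y}{2y\sqrt{4\sigma^2y-(1-\sigma^2-y)^2}}$$
are positive and decreasing on $[0.31,0.41]$, with $\gamma'(0.31)<4$ and $\beta'(0.33)<4$.

For an interior cell, $\gamma(1/3)=\pi/6$ and $\pi/3-na=A_0+\tau$. Therefore
$$\operatorname{area}W\ge\int_0^{1/3+h}(\pi-n\gamma)\,dy\ge A_0+\tau+\frac\pi6(6-n)h-2nh^2 .$$
The term linear in $h$ equals $3\tau^2$, and $2nh^2\le\tau^2$.

For a border cell, let $k=m-1\le10$. The normals $\nu_1,\dots,\nu_m$ lie in an arc of angle at most $\rho$. So the half-planes together remove an angle of at most $2\gamma+\min(2k\gamma,\rho)$. Therefore
$$\operatorname{area}W\ge I(h,h_1):=\int_0^{1/3+h}(\pi-\beta-\gamma-k\gamma)\,dy+\int_{1/3+h}^{y_1+h_1}\Big(\pi-\beta-\gamma-\frac\rho2\Big)dy .$$

To evaluate $I(0,0)$, consider the cell $B$. It has $k=3$, $\rho=\pi$, and $W=B$. Its three lower vertices lie on $|z|^2=1/3$ and its two upper vertices on $|z|^2=y_1$, so $\beta(y_1)+\gamma(y_1)=\pi/2$. The removed arcs are centered at the angles $0,\pm\pi/2,\pm5\pi/6$ from $\nu_0$. For this cell the count of removed angles is exact, and $I(0,0)=A_0$. The dependence on $k$ and $\rho$ is linear, so in general
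$$I(0,0)=A_0+a(3-k)+\mu(\pi-\rho)=A_0+\tau .$$

The bounds on the derivatives give
$$I(h,h_1)-I(0,0)\ge\frac h2\Big(\rho-\frac{k\pi}3\Big)+\frac{h_1}2(\pi-\rho)-2kh^2-4h_1^2 .$$
The two linear terms add up to $3\tau^2$, and $20h^2+4h_1^2\le\tau^2$. ∎

## 7. Case I of the proof of Theorem 4

A cell belongs to Case II if
$$n\le12,\qquad\alpha>0.63,\qquad T_-<\pi/8,\qquad T_+<0.23 .$$
All other cells belong to Case I. For these we prove
$$\Delta\ge n/2000. \tag{13}$$

Write $F=\Delta+t$. If $T_-\ge2$, then (10) gives $F\ge2-\sqrt3>0.26$. If $T_-\le2$, then (9) gives $F\ge T_++\varphi(\alpha,T_-)$, where
$$\varphi(\alpha,u)=2\sqrt{0.775(\alpha+2u)}-u-2\alpha .$$
This function is concave in $(\alpha,u)$, and it has the following lower bounds.

| | $\alpha=0$ | $\alpha=0.01$ | $\alpha=0.63$ | $\alpha=A_0$ |
|---|---|---|---|---|
| $u=0$ | $0$ | $0.156$ | $0.137$ | $-0.094$ |
| $u=\pi/8$ | $1.1$ | | | $0.137$ |
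| $u=2$ | $1.5$ | | | $0.151$ |

By concavity, $F\ge-0.094$ for every cell. Moreover $F\ge0.136$ if $T_-\ge\pi/8$, or $T_+\ge0.23$, or $0.01\le\alpha\le0.63$.

If $n\ge13$, then (7) gives $\Delta\ge a(n-5)-0.219\ge n/2000$.

Now let $n\le12$. Then $\alpha\ge0.01$, because the isoperimetric inequality and (A2) give $2\sqrt{\pi\alpha}\le2.2\,n\alpha$. So in Case I we have $F\ge0.136$, and (7) gives $\Delta\ge0.011\ge n/2000$.

## 8. Case II of the proof of Theorem 4

Here we prove that, for an absolute constant $c>0$,
$$\Delta\ge c\,(b+X^2+\tau^2+A_0-\alpha). \tag{14}$$

No truncation occurs in Case II, so $T_+-T_-=X\in(-\pi/8,\,0.23)$. By Lemma 5.1,
$$\Delta\ge E+0.49\,b+X-\tau-2\alpha .$$
Add $1-2X^2$ times (12) to twice (11). Since $2(0.49)^2=0.4802$, we get $\Delta\ge0.009\,b+H(\alpha)$, where
$$H(\alpha)=2(1-2X^2)\sqrt{S(\alpha-X)}+4X^2\sqrt{0.775(\alpha-X+0.49)}+X-\tau-2\alpha .$$
We have $S<1.023$ and $\alpha-X>0.4$. So $H'\le\sqrt{1.023/0.4}-2<-0.4$ on $[\alpha,A_0]$, and
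$$H(\alpha)\ge H(A_0)+0.4(A_0-\alpha).$$

It remains to estimate $H(A_0)$. Put
$$v=\sqrt S-\sqrt{A_0},\qquad u=\sqrt{A_0}-\sqrt{A_0-X},$$
$$q(X)=2\sqrt{0.775(A_0-X+0.49)}+X-2A_0 .$$
Then
$$H(A_0)=(1-2X^2)\big(2\tau^2-(u+v)^2\big)+2X^2\big(q(X)-\tau\big).$$
The function $q$ is increasing on our interval, with $q(-\pi/8)>0.203$ and $q(0)>0.318$. In particular $q(X)>\tau$. Hence $H(A_0)\ge(1-2X^2)Q$, where $1-2X^2>0.69$ and
$$Q=2\tau^2-(u+v)^2+2X^2\big(q(X)-\tau\big).$$
The number $v$ has the sign of $\tau$. Since $\sqrt S$ is convex in $\tau$, the ratio $v/\tau$ is largest at $\tau=1/8$, and so $|v|\le0.65|\tau|$.

If $0\le X<0.23$, then $0\le u\le0.58X$ and $2X^2\tau\le0.46|\tau|X$. Thus
$$Q\ge1.57\tau^2-1.22|\tau X|+0.29X^2 .$$

If $-\pi/8<X\le0$, then $0\le-u\le0.54|X|$. For $\tau\ge0$ we have $uv\le0$ and $2X^2\tau\le0.79|\tau X|$. For $\tau\le0$ we have $2uv\le0.71|\tau X|$ and $2X^2\tau\le0$. Either way,
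$$Q\ge1.57\tau^2-0.79|\tau X|+0.11X^2 .$$

Both quadratic forms are positive definite. This proves (14), and with it $\Delta\ge0$. The case of equality is contained in the next lemma.

**Lemma 8.1.** *Suppose that $\Delta\to0$ along a sequence of interior cells, or along a sequence of border cells. Then eventually $n=6$, respectively $n=5$. After rigid motions, the cells converge edge by edge to the regular hexagon of area $A_0$, respectively to $B$.*

*Proof.* By (13), the cells are eventually in Case II. By (14), $b$, $X$, $\tau$ and $A_0-\alpha$ tend to $0$. The curvature bound then gives $\theta_j\to0$ for the inner edges.

For interior cells, $\tau\to0$ forces $n=6$. For border cells, $\rho=(n-2)\pi/3+o(1)$, so
$$\tau=\max\big(-\tfrac18,\ (5-n)(a+\mu\pi/3)\big)+o(1).$$
This forces $n=5$, and then $\theta_0\to\pi/6$ by (5). In both cases $t\to0$, and so $E\to2A_0$.

The edge lengths are bounded. Any subsequential limit is a convex curve with the same edge directions as the model cell, with area at least $A_0$, and with $E=2A_0$. It gives equality in (8) when $W$ is the model cell. So it is a translate of that cell. ∎

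## Appendix 1. A proof of Theorem 2(b)

Identify the plane with $\mathbb C$, and let $\zeta=e^{i\pi/3}$. Write $z_j$ for the chord vector of the directed edge $e_j$, and $p_j$ for the midpoint of the chord.

**Lemma A.1.** *For an interior cell with $\Delta$ sufficiently small, there is $\xi$ with $|\xi|=1$ such that*
$$z_j=\xi\zeta^j(1+u_j)/\sqrt3,\qquad u_j=O(\sqrt\Delta),\qquad j=1,\dots,6 .$$

*Proof.* We have $n=6$ and $t=0$. By (14), $b$, $X^2$ and $A_0-\alpha$ are $O(\Delta)$, and so $E=2A_0-X+O(\Delta)$.

Replace each edge by the outward arc with $\theta=\pi/6$ on the same chord. This arc has length $\pi c_j/3$ and bounds the area $3ac_j^2$. The isoperimetric inequality gives
$$\alpha-X+3a\sum c_j^2\le\pi E^2/9 .$$
Since $\sum c_j=2E$, this is the same as
$$3a\sum(c_j-E/3)^2\le\frac{E^2}{4A_0}-\alpha+X .$$
The right side is $O(\Delta)$. Hence $c_j=1/\sqrt3+O(\sqrt\Delta)$. Then $b\ge\sum c_j\theta_j^2/12$ gives $\theta_j=O(\sqrt\Delta)$. Consecutive chords turn by $\pi/3+\theta_j+\theta_{j+1}$, and the lemma follows. ∎

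Suppose that Theorem 2(b) is false. Then there is a sequence of admissible planar graphs with $M=M(\Gamma)\to\infty$ and $P\le2M+(K_0+o(1))\sqrt M$. Put $R=\Lambda/2\pi$. By (2), (6) and Theorem 4,
$$M\sim\pi R^2,\qquad\sum_C\Delta(C)=o(R). \tag{15}$$

### The rim is nearly a circle

Let $\Pi$ be the polygon of exterior chords, with its center of mass at the origin. Parametrize it as $R\,\psi(s)$, $0\le s\le2\pi$, with $|\psi'|=1$. As in Hurwitz's proof of the isoperimetric inequality, write $\psi=\sum_{k\ne0}\psi_ke^{iks}$. Then $\sum k^2|\psi_k|^2=1$, and $\Pi$ has signed area $\pi R^2\sum k|\psi_k|^2$.

By Remark 2.1 and (15), $\sum(k^2-k)|\psi_k|^2\to0$. After rotations, $\psi\to e^{is}$ uniformly and $\psi'\to ie^{is}$ in $L^2$. Let $g(z)=(z/R)^5$, and let $\mathbf t$ be the unit tangent of $\Pi$. Then
$$\frac1R\int_\Pi g\,\bar{\mathbf t}^{\,5}\,|dz|=\int_0^{2\pi}\big(\psi\,\overline{\psi'}\big)^5ds\longrightarrow-2\pi i. \tag{16}$$

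### A discrete Cauchy theorem

We show that the same integral tends to $0$. Let $\eta(z)=z^{-5}$ for $|z|\ge1/4$, and $\eta(z)=0$ otherwise. This function is bounded and odd. For each cell, set
$$J(C)=\sum_{j=1}^m g(p_j)\,\eta(z_j).$$
Each inner edge occurs twice with opposite directions, so $\sum_CJ(C)=0$. The graph lies in a disk of radius $O(R)$ about the origin, on which $g=O(1)$, $g'=O(1/R)$ and $g''=O(1/R^2)$.

Fix a small $\delta>0$. Call a cell *good* if $\Delta$ is below a positive threshold. Choose the threshold so that Lemma A.1 applies to good interior cells, and so that the vertices of a good cell are within $\delta$ of those of a model cell (Lemma 8.1).

Let $C$ be a good interior cell, and let $o$ be the mean of its vertices. The relation $\sum z_j=0$ gives $\sum\zeta^ju_j=0$. Since $\zeta^{-5}=\zeta$,
$$\sum\eta(z_j)=3^{5/2}\xi^{-5}\sum\zeta^j\big(1-5u_j+O(\Delta)\big)=O(\Delta).$$
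Also $p_j-o=-\frac i2\xi\zeta^j+O(\sqrt\Delta)$ and $\sum\zeta^{2j}=0$, so $\sum(p_j-o)\eta(z_j)=O(\sqrt\Delta)$. Expanding $g$ at $o$, we find
$$J(C)=O\big(\Delta+\sqrt\Delta/R+R^{-2}\big)=O(\Delta+R^{-2}).$$
There are $O(R^2)$ such cells. By (15), together they contribute $o(R)$.

For a copy of $B$ whose exterior chord has direction $\mathbf t$, we have $z_4=-z_1$, while $z_2$ and $z_3$ are $-\mathbf t\,e^{\mp i\pi/6}/\sqrt3$. Hence $\sum_{j=1}^4\eta(z_j)=27\,\bar{\mathbf t}^{\,5}$. A good border cell therefore satisfies
$$J(C)=27\int g\,\bar{\mathbf t}^{\,5}\,|dz|+O(\delta+1/R),$$
where the integral is over its exterior chord. There are $O(R)$ such cells, since their exterior chords have length close to $1$.

For a cell that is not good, both $J(C)$ and the integral over its exterior chord, if it has one, are $O(n)$. By (13) and the choice of a threshold, $n=O_\delta(\Delta)$. These cells contribute $o(R)$.

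Adding up, we obtain
$$0=27\int_\Pi g\,\bar{\mathbf t}^{\,5}\,|dz|+O(\delta R)+o(R).$$
For small $\delta$ this contradicts (16). ∎

## Appendix 2. The upper bound in Theorem 1-B

The *excess* of a cell of area $A_0$ is its contribution to the perimeter, with shared edges counted half, minus $2A_0$. A border of copies of $B$ has excess $\sigma$ per unit length, and it is available in six directions. We construct a border for the six directions halfway between these.

Let $s=1/\sqrt3$ and $d=\sqrt3/2$. We describe the graph in the strip $0\le x\le d$ and extend it by reflections in the sides. In this strip the honeycomb is the zigzag through the points $(s/2,j)$ and $(s,j+\frac12)$, $j\in\mathbb Z$. Horizontal segments join the first points to the left side and the second points to the right side.

Keep the part with $y\le\frac12$, and continue the zigzag through
$$V_0=(s,\tfrac12),\qquad V_1=(0.35,\ \tfrac12+h_1),\qquad V_2=(0.62,\ \tfrac12+h_1+h_2).$$
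Join $V_1$ to the left side and $V_2$ to the right side by horizontal segments. Join $V_2$ to the left side by a rising circular arc of angle $\theta$ centered on that side. This closes off three half-cells. Each has area $\sqrt3/4$ when, with $r=(s+0.35)/2$,
$$rh_1=\frac{\sqrt3}8,\qquad(d-r)h_1+(d-0.485)h_2=\frac{\sqrt3}4,$$
$$0.485\,h_2+\frac{0.62^2}2\cdot\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}=\frac{\sqrt3}4 .$$
These equations give $h_1=0.46693\ldots$, $h_2=0.64337\ldots$, and $\theta<0.853$.

The two slanted segments, the two horizontal segments and the arc have total length less than
$$0.51935+0.69774+0.35+0.24603+0.70211=2.51523 .$$
The three half-cells also share a path of length $2s$ with the regular hexagons below them. The excess per unit length of this border is therefore less than
$$\frac{2.51523+s-3A_0}{d}<\sigma':=0.571 .$$

Let $\Omega$ be the dodecagon whose sides have these twelve directions and lie alternately at distances $\sigma$ and $\sigma'$ from the origin. It is a regular hexagon with six corners removed, and its area is
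$$|\Omega|=2\sqrt3\,\sigma^2-6\sqrt3\,\big(2\sigma/\sqrt3-\sigma'\big)^2<0.93798 .$$

Fill a large dilate $\lambda\Omega$ with hexagons, and put the appropriate border within bounded distance of each side. Delete all cells within a fixed large distance of the corners. The result has $N'=\lambda^2|\Omega|/A_0+O(\lambda)$ cells of area $A_0$. The side lengths of $\Omega$, weighted by their distances from the origin, add up to $2|\Omega|$. So the total excess is at most $2\lambda|\Omega|+O(1)$.

Given $N$, choose $\lambda=\sqrt{NA_0/|\Omega|}-O(1)$ so that $0\le N-N'=O(\sqrt N)$. Arrange the remaining cells in a separate, roughly square patch of hexagons, whose excess is $O(N^{1/4})$. Then
$$P\le2A_0N+2\sqrt{|\Omega|}\sqrt{A_0N}+O(N^{1/4}).$$
Returning to unit areas, we obtain $\limsup k(N)\le2\sqrt{|\Omega|}<1.937$. ∎
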